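# The Riemann Zeta-Function, Dirichlet Polynomials, and a Natural Boundary

Claude

*Autonomous unpublished manuscript*

The subject of this article is the Mellin transform
$$Z_2(s;A)=\int_1^\infty|\zeta(\tfrac12+it)|^4\,|A(\tfrac12+it)|^2\,t^{-s}dt,\qquad A(s)=\sum_n\alpha_nn^{-s}.$$
Motohashi proved that it has infinitely many poles on $\Re s=\frac12$, first for $A=1$ [17], and then for polynomials with positive coefficients supported on square-free integers [18]. He asked whether such poles are dense on the line when $A$ varies. He also suggested that the line is a natural boundary for the Mellin transform of $|\zeta(\frac12+it)|^6$.

We shall remove both hypotheses on the coefficients and count the poles. For **every** non-zero Dirichlet polynomial with complex coefficients there are $\gg K^{1/2-\varepsilon}$ poles up to height $K$. For a class containing Motohashi's there are $\gg K^{1-\varepsilon}$ (Theorem 1, Section 8).

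We shall then answer the density question affirmatively, and prove that $\Re s=\frac12$ is a natural boundary of
$$\int_1^\infty|\zeta(\tfrac12+it)|^4\,|\zeta(\sigma+it)|^2\,t^{-s}dt$$
for each $\sigma>\frac32$ (Theorem 2, Section 9). Motohashi's conjecture itself is the case $\sigma=\frac12$, which we do not reach.

Finally, the poles will give
$$E_2(T)=\Omega_\pm\big(T^{1/2}(\log\log\log T)^3\big)$$
for the error term in the fourth moment, and likewise for twisted moments (Theorem 3, Section 10). The best result known to us was $\Omega_\pm(T^{1/2})$, from [17]. Whether $E_2(T)T^{-1/2}$ is unbounded is Problem 3 of Ivić [13]. For recent upper bounds see [6].

The spectral formula for the fourth moment has been widely generalized since [18], notably in [2], [14], [19], [20]. These works do not, as far as we know, treat the non-vanishing of the residues. Two things obstruct it. Cusp forms sharing an eigenvalue may cancel one another, and the main term in the average of the residues, on which [18] relies, may vanish. Our remedy is to observe that $|\zeta|^4|A|^2$ correlates with $p^{it}$ for a large prime $p$, and that the continuous spectrum is too small to account for this.

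We obtain the spectral formula by integrating a product of two Eisenstein series along a ray. On the imaginary axis this is the idea of Michel and Venkatesh [16, Section 4.5], developed by Nelson [19]. Averaging over rays amounts to the use of Good's Poincaré series [8] (see also [4]). We shall let the angle of the ray become complex. No formula of [18] is needed.

**Convention.** Eigenvalues are written $\lambda=\kappa^2+\frac14$. Exceptional ones are allowed, so that $\kappa\in[0,\infty)\cup i(0,\frac14]$ by Selberg's bound. Implied constants may depend on $A$ and $\varepsilon$, and also on the level except in Sections 3 and 9. The letter $c_0$ denotes an unspecified positive constant. We put
$$\xi(s)=\pi^{-s/2}\Gamma(\tfrac12s)\zeta(s),\quad \Gamma(s;\kappa)=\prod_\pm\Gamma\big(\tfrac12(s-\tfrac12\pm i\kappa)\big),\quad g(\kappa)=\Gamma(1;\kappa)>0.$$

&nbsp;

**1.** We first prepare two special functions on the strip $\mathcal S=\{0<\Re\theta<\pi\}$. Let $w_t$ be defined by
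$$w_t''=\Big(t^2-\frac1{4\sin^2\theta}\Big)w_t,\qquad w_t(\tfrac\pi2)=1,\quad w_t'(\tfrac\pi2)=0.\tag{1.1}$$
It is even and entire in $t$. For bounded $t$ it is $O(|\theta|^{1/2}\log(1/|\theta|))$ as $\theta\to0$.

Let $t\ge1$ and $0<\Re\theta\le\frac\pi2$. We have
$$w_t(\theta)=\cosh t(\theta-\tfrac\pi2)-\int_{\pi/2}^\theta\frac{\sinh t(\theta-x)}{4t\sin^2x}\,w_t(x)\,dx.$$
Take the path first vertical and then horizontal, so that $\int|\sin x|^{-2}|dx|\ll1+|\theta|^{-1}$. If $|\theta|\ge1/t$, Gronwall's inequality gives, for $j=0,1$,
$$w_t^{(j)}(\theta)=\partial_\theta^j\cosh t(\theta-\tfrac\pi2)+O\big(t^{j-1}(1+|\theta|^{-1})e^{t(\pi/2-\Re\theta)}\big).\tag{1.2}$$
For $|\theta|<1/t$, the function $y=\theta^{-1/2}w_t$ satisfies $(\theta\partial_\theta)^2y=O(t^2|\theta|^2)y$. Integrating radially inwards gives $w_t,\ \theta w_t'\ll e^{\pi t/2}$, so (1.2) persists.

For real $\theta\le\frac\pi2$ we have $0\le\frac14(\sin^{-2}\theta-\theta^{-2})\le1$. By Sturm comparison, when $t$ is large $w_t$ lies between the solutions of $w''=(T^2-\frac14\theta^{-2})w$ with the same initial data and with $T^2=t^2-1$, $T^2=t^2$. These solutions are $\sqrt\theta\,(a_TK_0(T\theta)+b_TI_0(T\theta))$, where
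$$a_T=(T/2\pi)^{1/2}e^{\pi T/2}(1+O(1/T)),\qquad 0<b_T\ll a_Te^{-\pi T}.$$
Therefore
$$w_t(\theta)=(t\theta/2\pi)^{1/2}e^{\pi t/2}K_0(t\theta)\big\{1+O(t^{-1}+e^{-t(\pi-2\theta)})\big\}.\tag{1.3}$$

Put
$$D=-\sin^2\theta\,\partial_\theta^2,\qquad G(t,\theta)=\frac{g(t)^2}{2\pi^2}\,w_t(\theta)^2.$$
By Stirling's formula, $g(t)^2/2\pi^2=4t^{-1}e^{-\pi t}(1+O(1/t))$. In the range of (1.2) we thus have
$$DG(t,\theta)=-4t\sin^2\theta\,e^{-2t\theta}+O\big(|\sin\theta|^2(1+|\theta|^{-4})e^{-t\Re\theta}\big).\tag{1.4}$$

Next let $\psi_\kappa^+$ and $\psi_\kappa^-$ solve $D\psi=\lambda\psi$, with $(\psi,\psi')=(1,0)$ and $(0,-1)$ respectively at $\frac\pi2$. They are bounded on $(0,\pi)$ uniformly in $\kappa$, because $\psi^2+\lambda^{-1}\sin^2\theta\,\psi'^2$ decreases away from $\frac\pi2$. For $\Re s>\frac12+|\Im\kappa|$,
$$\int_0^{\pi/2}\psi_\kappa^+\sin^{s-2}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(s;\kappa)}{2\Gamma(\frac s2)^2},\qquad\int_0^{\pi/2}\psi_\kappa^-\cos\theta\sin^{s-2}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(s;\kappa)}{4\Gamma(\frac{s+1}2)^2}.\tag{1.5}$$
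Indeed, partial integration shows that $s\mapsto s+2$ multiplies the two integrals by $(\lambda+s^2-s)/s^2$ and $(\lambda+s^2-s)/(s+1)^2$. As $s\to+\infty$ they are asymptotic to $\sqrt{\pi/2}\,s^{-1/2}$ and $\sqrt{\pi/2}\,s^{-3/2}$. The right sides have the same properties.

The two functions are related through the conformal map of $\mathcal S$ onto itself given by $e^{i\theta}=i\cot\frac12v$. Under it
$$\sin\theta\sin v=1,\quad\frac{d\theta}{dv}=\frac i{\sin v},\quad\sin\Re\theta=\frac{\sin\Re v}{|\sin v|},\quad D=\partial_v^2+\cot v\,\partial_v,\tag{1.6}$$
and $\Im v\ge0$ corresponds to $\Re\theta\le\frac\pi2$. Comparing differential equations and initial values, we find
$$\psi_\kappa^+(\theta)=(\sin v)^{-1/2}w_\kappa(v)={}_2F_1\big(\tfrac14+\tfrac{i\kappa}2,\tfrac14-\tfrac{i\kappa}2;\tfrac12;\cos^2v\big).\tag{1.7}$$

&nbsp;

**2.** We call $A$ *admissible* if it is a polynomial, or if its coefficients are real and $\sum|\alpha_n|n^\delta<\infty$ for some $\delta>0$. With $\bar A(s)=\sum\bar\alpha_nn^{-s}$, write
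$$B(\omega)=A(\tfrac12+\omega)\bar A(\tfrac12-\omega)=\sum_{(a,b)=1}\beta(a,b)(b/a)^\omega,\qquad\beta(a,b)=\sum_n\frac{\alpha_{an}\overline{\alpha_{bn}}}{n\sqrt{ab}},\tag{2.1}$$
and $B^\pm(t)=B(it)\pm B(-it)$. Then $\sum|\beta(a,b)|(ab)^{1/2+\delta}<\infty$. For real coefficients $B^-=0$, and all terms below with the superscript $-$ are to be omitted.

Let $E(z,s)$ be the Eisenstein series of the full modular group, and put
$$\mathcal E(z)=\xi(2s)E(z,s)\big|_{s=1/2}=\sqrt y\,\Big(\log\frac{y}{4\pi}+\gamma\Big)+4\sqrt y\sum_{n\ge1}\tau(n)K_0(2\pi ny)\cos2\pi nx.$$
Here $\gamma$ is Euler's constant and $\tau$ the divisor function.

Suppose that, as $r\to0$ and as $r\to\infty$, a function $\phi(re^{i\theta})$ is a finite combination of terms $r^\alpha\log^jr$ with $\alpha\ne0$, up to a rapidly decaying error. We write $\ell_\theta(\phi)$ for Hadamard's finite part of $\int_0^\infty\phi(re^{i\theta})\,dr/r$. The hyperbolic Laplacian is $\Delta=-\sin^2\theta\,((r\partial_r)^2+\partial_\theta^2)$, so $\ell_\theta(\Delta\phi)=D\ell_\theta(\phi)$. Also
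$$\ell_\theta\big(r^\omega\mathcal E(az)\big)=a^{-\omega}\xi(\tfrac12+\omega)^2w_{i\omega}(\theta).\tag{2.2}$$
To see this, note that the left side solves the equation in (1.1), is symmetric about $\frac\pi2$, and at $\frac\pi2$ is Hecke's integral.

Let $\phi_1,\phi_2$ be dilates of $\mathcal E$, or their derivatives by $r\partial_r$ or $\partial_\theta$. Put $H(\omega)=\ell_\theta(r^\omega\phi_1)\ell_\theta(r^{-\omega}\phi_2)$. Then
$$\ell_\theta(\phi_1\phi_2)=\frac1{2\pi i}\int_{(0)}H(\omega)\,d\omega+\Big(\operatorname*{Res}_{\omega=1/2}-\operatorname*{Res}_{\omega=-1/2}\Big)H(\omega).\tag{2.3}$$
For the proof, replace $\phi_2$ by $r^{ix}\phi_2$ with a small real $x\ne0$. Subtract from each factor, on the whole ray, its asymptotic terms at both ends. Parseval's formula for the two remainders gives the integral, the cross terms give the residues, and pure powers have finite part zero. Writing the residues as integrals over fixed circles, we may let $x\to0$.

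For $(a,b)=1$ define
$$\Phi_{a,b}^+=\mathcal E(az)\mathcal E(bz),\qquad\Phi_{a,b}^-=i\{\mathcal E(az),\mathcal E(bz)\},$$
where $\{\phi_1,\phi_2\}=y^2(\partial_x\phi_1\,\partial_y\phi_2-\partial_y\phi_1\,\partial_x\phi_2)$ is the invariant Poisson bracket. Put $I^\pm_{a,b}(\theta)=\ell_\theta(\Phi^\pm_{a,b})$ and $I^\pm=\sum\beta(a,b)I^\pm_{a,b}$. By (2.2) and (2.3),
$$\begin{aligned}I^+(\theta)&=\int_0^\infty|\zeta(\tfrac12+it)|^4B^+(t)G(t,\theta)\,dt+R^+(\theta),\\ I^-(\theta)&=\sin^2\theta\,\partial_\theta\Big\{\int_0^\infty|\zeta(\tfrac12+it)|^4B^-(t)\,t\,G(t,\theta)\,dt+R^-(\theta)\Big\}.\end{aligned}\tag{2.4}$$
Here
$$R^+(\theta)=\Big(\operatorname*{Res}_{\omega=1/2}-\operatorname*{Res}_{\omega=-1/2}\Big)\xi(\tfrac12+\omega)^4B(\omega)w_{i\omega}(\theta)^2,\tag{2.5}$$
and $R^-$ has the additional factor $-i\omega$ under the residues. The same formulas hold for a single pair $(a,b)$, with $B(\omega)=(b/a)^\omega$. By (1.2), $I^\pm$ is holomorphic on $\mathcal S$.

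&nbsp;

**3.** We now decompose $I^\pm_{a,b}$ spectrally. Put $q=ab$; both $\Phi^\pm_{a,b}$ are invariant under $\Gamma_0(q)$. Norms and inner products are taken on $\Gamma_0(q)\backslash\mathcal H$ with the measure $dx\,dy/y^2$.

At every cusp $\Phi^-_{a,b}$ decays rapidly, while $\Phi^+_{a,b}$ is $y$ times a quadratic in $\log y$, up to a rapidly decaying error. The operator $\Delta^3$ annihilates such terms. Hence $f=\Delta^4\Phi^\pm_{a,b}$ decays rapidly with all its derivatives, and is orthogonal to the constants.

For an automorphic $\phi$ with constant term $\phi_0(y)$ at infinity, set
$$\mathcal T_\theta(\phi)=\big[y\phi_0'-\phi_0\big]_{y=\sin\theta}+\int_1^\infty\Delta(\phi-\phi_0)(re^{i\theta})\frac{dr}r,$$
$$\mathcal L_\theta(\phi)=\mathcal T_\theta(\phi)+\int_{1/q}^1\Delta\phi(re^{i\theta})\frac{dr}r+\mathcal T_{\pi-\theta}\big(\phi(-1/qz)\big).$$
Partial integration of the constant terms shows that $\mathcal L_\theta(\phi)=\ell_\theta(\Delta\phi)$ if $\phi$ decays rapidly or is an Eisenstein series on the critical line.

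For $r\ge1/q$, the number of elements of $\Gamma_0(q)$ that move $re^{i\theta}$ by a distance at most $2$ is $O_\theta(1+r)$. The local elliptic estimate therefore bounds the covariant derivatives of $\phi$ of order at most $4$ at that point by $O_\theta((1+r)^{1/2}\|(1+\Delta)^3\phi\|)$. Subtracting the constant term gains a factor $1/y$ at the cost of one derivative. Thus
$$|\mathcal L_\theta(\phi)|+|\partial_\theta\mathcal L_\theta(\phi)|\ll_\theta\log(2q)\,\|(1+\Delta)^3\phi\|,\tag{3.1}$$
and $\mathcal L_\theta$ may be applied termwise to the spectral expansion of $f$.

Let $u_j$ be a real orthonormal basis of cusp forms, with parameters $\kappa_j$, and let $E_{\mathfrak c}=E_{\mathfrak c}(z,\frac12+i\kappa)$ be the Eisenstein series of the cusps. Put $\ell^+=\ell_{\pi/2}$ and $\ell^-=-\partial_\theta\ell_\theta|_{\pi/2}$. Each of these eigenfunctions $u$ satisfies $\ell_\theta(u)=\ell^+(u)\psi^+_\kappa+\ell^-(u)\psi^-_\kappa$. Since $I^\pm_{a,b}(\pi-\theta)=\pm I^\pm_{a,b}(\theta)$, we get
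$$D^5I^\pm_{a,b}=\int\lambda^5\psi_\kappa^\pm\,d\mu^\pm_{a,b}(\kappa).$$
The measure $\mu^\pm_{a,b}$ has atoms, and a density on $(0,\infty)$, given by
$$c^\pm_{a,b}(\kappa)=\sum_{\kappa_j=\kappa}\langle\Phi^\pm_{a,b},u_j\rangle\,\ell^\pm(u_j),\qquad m^\pm_{a,b}(\kappa)=\frac1{2\pi\lambda^4}\sum_{\mathfrak c}\langle f,E_{\mathfrak c}\rangle\,\ell^\pm(E_{\mathfrak c}).\tag{3.2}$$
The density extends to an even meromorphic function that is regular on $\mathbb R$. By (3.1), duality and Cauchy's inequality,
$$\int\lambda^N|d\mu^\pm_{a,b}|\ll_N\log(2q)\,\|(1+\Delta)^{N}f\|.\tag{3.3}$$

For the plus sign we need the size of this norm in terms of $q$. With the Atkin–Lehner involution $W_b$ we have $\Phi^+_{a,b}=\Phi^+_{q,1}\circ W_b$, so it suffices to treat $\phi=\Delta^k\Phi^+_{q,1}$ with $k\ge4$. Pulled back to the standard modular domain, the branches of $\Phi^+_{q,1}$ are
$$\mathcal E(z)\,\mathcal E\big((q_1z+j)/q_2\big),\qquad q_1q_2=q,\quad j\bmod q_2,$$
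each occurring at most once. Put $Y=q_1y/q_2$.

Where $\min(y,Y)>q^\varepsilon$, the Fourier expansions give $\phi\ll1$, and this region contributes $O(q^{1+\varepsilon})$ to $\|\phi\|^2$. Elsewhere $q_1y\le q^{1+\varepsilon}$. There we bound all covariant derivatives of $\mathcal E$ by $O(E(z,1+\varepsilon)^{1/2})$, and get
$$\sum_j\int|\phi|^2dx\ll y^{1+\varepsilon}q_2(Y^{1+\varepsilon}+Y^{-\varepsilon})\ll y\,q^{1+O(\varepsilon)}.$$
Integrating against $dy/y^2$ and summing over $q_1$ gives $\|\phi\|\ll q^{1/2+O(\varepsilon)}$.

Let $\mu^\pm,c^\pm,m^\pm$ be the sums of the above quantities with the weights $\beta(a,b)$. Interchanging $a$ and $b$ conjugates both $\beta(a,b)$ and $\Phi^\pm_{a,b}$, so $c^\pm$ is real. We have proved

**Lemma 1.** *For admissible $A$ and $0<\theta<\pi$,*
$$I^\pm(\theta)=M^\pm(\theta)+\int\psi_\kappa^\pm(\theta)\,d\mu^\pm(\kappa),\qquad D^5M^\pm=0,\tag{3.4}$$
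*and likewise for each pair $(a,b)$. All moments of $|\mu^\pm|$ are finite, and the atoms $c^\pm(\kappa)$ are real. Moreover, for fixed $k\ge4$ and $N\ge0$,*
$$\|\Delta^k\Phi^+_{a,b}\|+\int\lambda^N|d\mu^+_{a,b}|\ll(ab)^{1/2+\varepsilon}.\tag{3.5}$$

&nbsp;

**4.** To pass to $Z_2$, write $Z_2=\frac12(Z^++Z^-)$ with $Z^\pm(s)=\int_1^\infty|\zeta(\frac12+it)|^4B^\pm(t)t^{-s}dt$. Put
$$k(s)=\int_0^\infty K_0(x)^2x^{s-1}dx=2^{s-3}\Gamma(\tfrac s2)^4/\Gamma(s).$$
Let $t\ge1$, and let $\Re s$ lie in a compact subset of $(0,\infty)$. By (1.3), with one partial integration in the second formula,
$$\int_0^{\pi/2}G\sin^{s-2}\theta\,d\theta=\tfrac2\pi k(s)t^{-s}+O(|s|^2t^{-\Re s-1}),$$
$$t\int_0^{\pi/2}\partial_\theta G\,\cos\theta\sin^s\theta\,d\theta=-\tfrac2\pi s\,k(s+1)t^{-s}+O(|s|^2t^{-\Re s-1}).$$

We integrate (2.4) and (3.4) against the weights in (1.5), at first for $\Re s>1$. The error terms just written, the range $t\le1$, and $R^\pm$ all give functions holomorphic in $\Re s>0$. Solving $D^5M=0$ by repeated integration shows that $M$ is a polynomial in $\log\theta$ plus $O(\theta^{1-\varepsilon})$. Hence $M^\pm$ contributes no singularity in $\Re s>0$ other than a pole at $s=1$. This gives formula (4.1) below.

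If $A$ is a polynomial, the atoms form a discrete set, and their contribution is meromorphic. The contribution of $m^\pm$ can be written as an integral over $\mathbb R$. Deforming the path continues it holomorphically across $\Re s=\frac12$, apart from at most a simple pole at $s=\frac12$. To the left of the line it acquires an extra multiple of $\Gamma(s-\frac12)m^\pm(i(\frac12-s))$, which is meromorphic.

Lastly, at $s=\frac12+i\kappa$ the reflection formula gives
$$\arg\big(\Gamma(\tfrac s2)/\Gamma(\tfrac{s+1}2)\big)^6=-6\arctan\tanh\tfrac12\pi\kappa.$$
For $\kappa\ge1$ this lies in $(-\frac32\pi,-\pi)$. The real numbers $c^+(\kappa)$ and $c^-(\kappa)$ therefore cannot cancel in the residue. We arrive at

**Lemma 2.** *For admissible $A$,*
$$Z_2(s;A)=2^{-s}\pi^{3/2}\Gamma(s)\int\Gamma(s;\kappa)\Big\{\frac{d\mu^+(\kappa)}{\Gamma(\frac s2)^6}-\frac{d\mu^-(\kappa)}{4\Gamma(\frac{s+1}2)^6}\Big\}+Q(s).\tag{4.1}$$
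*Here $Q$ is holomorphic in $\Re s>0$ save for a pole at $1$, and away from that point $Q(s)\ll e^{O(|s|)}$ for $\frac18\le\Re s\le2$.*

*If $A$ is a polynomial, then $Z_2(s;A)$ is meromorphic in $\Re s>0$, and its non-real poles on $\Re s=\frac12$ are simple. It has a pole at $\frac12+i\kappa$ whenever $\kappa\ge1$ and $c^+(\kappa)\ne0$.*

Only the plus sign is needed from here on, and we drop it from $I,M,R,\Phi,\psi,\ell,\mu,c,m$.

&nbsp;

**5.** We next examine the arithmetic of $\mu$. Let $E_e(z,s)$ be the Eisenstein series of $\Gamma_0(e)$ at infinity. Sorting bottom rows by the common divisor of $q$ and their first entry gives
$$E(qz,s)=q^{-s}\sum_{e|q}e^{2s}\prod_{p|e}(1-p^{-2s})\,E_e(z,s).$$
Hence
$$\Phi_{q,1}=q^{-1/2}\sum_{e|q}\varphi(e)P_e,\qquad P_e=\mathcal E(z)\cdot\xi(2s)E_e(z,s)\big|_{s=1/2}.\tag{5.1}$$

Let $u$ be an eigenfunction of level $e$ with non-constant part $\sqrt y\sum_{n\ne0}\varrho(n)K_{i\kappa}(2\pi|n|y)\exp(2\pi inx)$. Unfolding on $\Gamma_0(e)$ and analytic continuation give
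$$\langle P_e,u\rangle=\frac{g(\kappa)^2}{4\pi}\Big[\zeta(2s)\sum_{n\ne0}\frac{\overline{\varrho(n)}\tau(|n|)}{|n|^s}\Big]_{s=1/2},\qquad\ell(u)=\frac{g(\kappa)}{4\sqrt\pi}\Big[\sum_{n\ne0}\frac{\varrho(n)}{|n|^s}\Big]_{s=1/2}.\tag{5.2}$$
If $u$ is an Eisenstein series, the inner product means the finite part of the truncated integral. The unfolding is then that of Zagier [22], extended to congruence subgroups in [7]. By Green's formula, $\lambda^{-4}\langle f,E_{\mathfrak c}\rangle$ in (3.2) is this finite part of $\langle\Phi_{a,b},E_{\mathfrak c}\rangle$.

Consider an Euler product
$$L(s)=\sum_n\lambda_*(n)n^{-s}=\prod_p\big(1-\lambda_*(p)p^{-s}+\chi_0(p)p^{-2s}\big)^{-1},$$
with $\chi_0$ principal modulo $N$. Its local factors satisfy $\sum_j(j+1)\lambda_*(p^j)p^{-js}=L_p(s)^2(1-\chi_0(p)p^{-2s})$. It follows that
$$\Big[\zeta(2s)\sum_n\frac{\sqrt d\,\lambda_*(n)\tau(dn)}{(dn)^s}\Big]_{s=1/2}=\frac N{\varphi(N)}L(\tfrac12)^2\prod_{p|d}(1+h_p\operatorname{ord}_pd),\tag{5.3}$$
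where $h_p=L_p(\frac12)^{-1}(1-\chi_0(p)/p)^{-1}$.

We begin with the cusp forms. Let $F$ be a normalized even newform of level $N|q$; odd forms are annihilated by $\ell$. Put $F_d(z)=F(dz)$ for $d|q/N$. We use two known facts.

* $L(\frac12,F)\ge0$ (Guo [9]).
* There are signs $\eta_F(p)$ such that $F_d\circ W_b=\prod_{p|b}\eta_F(p)\cdot F_{d'}$. Here $d'$ is obtained from $d$ on replacing $\operatorname{ord}_pd$ by $\operatorname{ord}_p(q/N)-\operatorname{ord}_pd$ for each $p|b$ (Atkin–Lehner theory [1]).

The numbers $h_p$ attached to $F$ are positive, by the trivial bounds for Hecke eigenvalues. Also $\ell(F_d)=\ell(F)\ge0$.

Let $\Pi_F$ be the projection onto the span of the $F_d$. The contribution of $F$ to $c_{a,b}$ is then
$$\prod_{p|b}\eta_F(p)\cdot\ell(\Pi_F\Phi_{q,1}).\tag{5.4}$$
We claim that the last factor is non-negative. By (5.1) it is enough to treat $\ell(\Pi_FP_e)$. Traces respect the classes of newforms, so this vanishes unless $N|e$, and may then be computed at level $e$.

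Let $\mathcal G$ be the Gram matrix of the $F_d$ with $d|e/N$. Put $\mathbf 1=(1,\dots,1)^T$ and $(x_d)=\mathcal G^{-1}\mathbf 1$. Then
$$\ell(\Pi_FP_e)=\ell(F)\sum_dx_d\langle P_e,F_d\rangle.$$
Each reflection $d\mapsto d'$ at level $e$ preserves $\mathcal G$, and hence $(x_d)$. Averaging over these reflections gives
$$\sum_dx_d\prod_p(1+h_p\operatorname{ord}_pd)=\mathbf 1^T\mathcal G^{-1}\mathbf 1\,\prod_p\big(1+\tfrac12h_p\operatorname{ord}_p(e/N)\big)>0.$$
With (5.2) and (5.3), this proves the claim. Summing the sign in (5.4) over $b$ gives $\prod_{p|q}(1+\eta_F(p))\ge0$. Thus we have

**Lemma 3.** *For all $\kappa$ and all factorizations $q=ab$ with $(a,b)=1$,*
$$|c_{a,b}(\kappa)|\le c_{q,1}(\kappa),\qquad\sum_{ab=q,\ (a,b)=1}c_{a,b}(\kappa)\ge0.$$

We turn to the Eisenstein series, with $q$ fixed and $\kappa\ge1$. The involution $W_b$ permutes the $E_{\mathfrak c}$. The trace of $E_{\mathfrak c}$ to $\Gamma_0(e)$ is a bounded multiple of the Eisenstein series of a cusp of $\Gamma_0(e)$.

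For any such series, the formulas of Young [21] express $\varrho(n)+\varrho(-n)$ as a combination of the sequences $\lambda_*(n/d)$, $d|q$, attached to
$$L(s)=L(s+i\kappa,\chi)L(s-i\kappa,\bar\chi).$$
Here $\chi$ is primitive of conductor dividing $q$, and the coefficients are
$$\ll|\Gamma(\tfrac12+i\kappa)L(1+2i\kappa,\chi^2)|^{-1}\ll\kappa^\varepsilon e^{\pi\kappa/2}.$$
Since $g(\kappa)\ll\kappa^{-1/2}e^{-\pi\kappa/2}$, the formulas (5.1)–(5.3) give
$$e^{\pi\kappa/2}m_{a,b}(\kappa)\ll\kappa^{-3/2+\varepsilon}\sum_\chi|L(\tfrac12+i\kappa,\chi)|^6.$$
The classical bounds $L(\frac12+i\kappa,\chi)\ll\kappa^{1/6+\varepsilon}$ and $\int_0^K|L(\frac12+i\kappa,\chi)|^4d\kappa\ll K^{1+\varepsilon}$ now yield

**Lemma 4.** *On $[1,\infty)$ the function $e^{\pi\kappa/2}m_{a,b}(\kappa)$ is $O(\kappa^{-1/2+\varepsilon})$ and is absolutely integrable.*

&nbsp;

**6.** In Sections 6–8, $A$ is a polynomial. We put
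$$C(\kappa)=e^{\pi\kappa/2}c(\kappa),\qquad C_q(\kappa)=e^{\pi\kappa/2}c_{q,1}(\kappa)\qquad(\kappa\ge1).$$

We first extend (3.4) to complex $\theta$, beginning with the pair $(q,1)$. By Lemma 4, (1.2) and (1.7), every term of (3.4) other than the discrete sum is holomorphic on $\mathcal S$. So that sum continues holomorphically to the disc $|\cos v|<1$. Its Taylor coefficients in $\cos v$ can be computed termwise, because all moments of $\mu_{q,1}$ are finite. They are sums of non-negative terms, by (1.7) and Lemma 3.

Tonelli's theorem now shows that the discrete sum converges for real $v\in(0,\pi)$. By (1.3) and (1.2), it then converges locally uniformly on $\mathcal S$. Lemma 3 carries this over to every pair $(a,b)$. Hence (3.4) holds throughout $\mathcal S$.

Take $v=1/K$ with $K$ large. Then $\theta=\frac\pi2-iy$ with $e^y=2K+O(1/K)$, and (1.1) reads
$$\partial_y^2w_{i\omega}=\big(\omega^2+\tfrac14\cosh^{-2}y\big)w_{i\omega}.$$
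The associated integral equation gives $w_t\ll y$ uniformly for real $t$. For $\omega$ near $\frac12$ it gives $w_{i\omega}=e^{\omega y}(a(\omega)+O(e^{-y/2}))$ with $a$ holomorphic. Since
$$w_{i/2}(\theta)=\sqrt{\sin\theta},\tag{6.1}$$
we have $a(\frac12)^2=\frac12$. The integral in (2.4) is therefore $O(y^2)$, and the fourth-order poles in (2.5) give
$$I(\theta)=\tfrac43\big(B(\tfrac12)+B(-\tfrac12)\big)K\log^3K+O(K\log^2K).\tag{6.2}$$

On this line $D=\cosh^2y\,\partial_y^2$. So $M$, and the terms of (3.4) with bounded $\kappa$, are $O(\log K)$. For $\kappa\ge1$, (1.3) and (1.7) give
$$\psi_\kappa(\theta)=(\kappa/2\pi)^{1/2}e^{\pi\kappa/2}K_0(\kappa/K)\big(1+O(\kappa^{-1}+K^{-2})\big).$$
By Lemma 4, the continuous spectrum contributes $O(K^{1/2})$.

For the pair $(q,1)$, positivity now gives $\sum_{\kappa\le K}C_q(\kappa)\kappa^{1/2}\ll K\log^3K$. By Lemma 3, this also controls the errors in the last display for a general polynomial. As $B(\frac12)+B(-\frac12)=2\Re(A(0)\overline{A(1)})$, we obtain

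**Lemma 5.** *For $K\ge2$ we have $\sum_{1\le\kappa\le K}|C(\kappa)|\kappa^{1/2}\ll K\log^3K$, and the same bound holds for $C_q$. Further,*
$$\sum_{\kappa\ge1}C(\kappa)\kappa^{1/2}K_0(\kappa/K)=\tfrac83\sqrt{2\pi}\;\Re\big(A(0)\overline{A(1)}\big)K\log^3K+O(K\log^2K).\tag{6.3}$$

&nbsp;

**7.** To count poles we need a bound for a single atom. Let $K$ be large, put $v=1/K+iu$, and consider
$$S=\int_{-\infty}^\infty(\sin v)^{1/2}\,(DI_{q,1})(\theta)\,e^{iKu-u^2}du.$$

We insert (3.4) first. The form of $D$ in (1.6) shows that $DM$, and $\psi_\kappa$ for $|\kappa|\le1$, are $\ll(1+|\log|v||)e^{O(|u|)}$. They contribute $O(1)$. For $\kappa\ge1$, (1.2) and (1.7) give
$$(\sin v)^{1/2}\psi_\kappa(\theta)=\tfrac12e^{\pi\kappa/2-\kappa/K}\big\{e^{-i\kappa u}+O(\kappa^{-1}(1+|v|^{-1}))\big\}.$$
Lemmas 4 and 5 then imply
$$S=\tfrac12\sqrt\pi\sum_{\kappa\ge1}\lambda\,C_q(\kappa)\,e^{-\kappa/K-(\kappa-K)^2/4}+O(K^{3/2+\varepsilon}).\tag{7.1}$$

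Next we insert (2.4). The ranges $u\ge0$ and $u\le0$ give conjugate values, so let $u\ge0$. By (1.6), $\Re\theta\ge(2K|\sin v|)^{-1}$, and $\Re\theta$ is monotonic in $u$.

If $0\le t\le1$ or $|t\pm\frac i2|\le\varepsilon$, then (1.1) gives $w_t,w_t'\ll|v|^{-1/2-\varepsilon}e^{O(u)}$, since $e^{|\Im\theta|}\asymp|v|^{-1}$ for $u\le1$. Thus $R$ and the range $t\le1$ contribute
$$\ll\int_0^\infty|v|^{-5/2-2\varepsilon}e^{O(u)-u^2}du\ll K^{3/2+2\varepsilon}.$$
For $t\ge1$ we use (1.4). Its error term contributes $O(K^{1+\varepsilon})$, by the fourth moment of $\zeta$. There remains
$$\int_1^\infty t\,|\zeta(\tfrac12+it)|^4\,\Big|\int_0^\infty(\sin v)^{-3/2}e^{-2t\theta+iKu-u^2}du\Big|\,dt.\tag{7.2}$$

For $u\le10/K$ we have $\Re\theta\gg1$, so this range contributes $O(K^{1/2})$. For larger $u$,
$$|\partial_u^2\,\Im\theta|=|\Re(\cos v/\sin^2v)|\asymp\cosh u/\sinh^2u,$$
and we apply the second derivative test.

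On $U\le u\le2U$ with $10/K\le U\le1$, the inner integral is $\ll(tU)^{-1/2}\exp(-c_0t/KU)$. This contributes $O(UK^{3/2+\varepsilon})$ to (7.2). On $n\le u\le n+1$ with $n\ge1$, it is $\ll t^{-1/2}\exp(O(n)-n^2-c_0te^{-n}/K)$. This contributes $O(e^{-n}K^{3/2+\varepsilon})$.

Altogether $S\ll K^{3/2+\varepsilon}$. The terms in (7.1) are non-negative, so we may choose $K$ to be a given spectral parameter and drop all the other terms. With Lemma 3, this proves

**Lemma 6.** *For $\kappa\ge1$ we have $C(\kappa)\ll\kappa^{-1/2+\varepsilon}$.*

Remark 1. For $A=1$, Lemmas 5 and 6 are forms of Ivić's theorems [12], [11] on the cubic moment of Hecke series in long and short intervals.

&nbsp;

**8.** The main term of (6.3) may vanish, so for general $A$ we approach another boundary point of $\mathcal S$.

We need the leading term of the twisted fourth moment. For fixed coprime $h,k$, Theorem 1.1 of Hughes and Young [10] gives, on letting the shifts tend to zero,
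$$\int_0^T|\zeta(\tfrac12+it)|^4(h/k)^{it}dt\sim\frac{\nu(hk)}{2\pi^2}T\log^4T.\tag{8.1}$$
Here $\nu$ is multiplicative, with $\nu(p^j)=p^{-j/2}\big(1+j\frac{p-1}{p+1}\big)$.

The number $\nu(p^{|j|})$ is the $j$th Fourier coefficient of the probability density on the circle $|z_p|=1$ that is proportional to $|1-p^{-1/2}z_p|^{-4}$. Consequently $\sum\beta(a,b)\nu(ab)$ is the integral of
$$\Big|\sum_n\alpha_nn^{-1/2}\prod_pz_p^{\operatorname{ord}_pn}\Big|^2$$
against a positive density on a finite-dimensional torus. It is therefore positive whenever $A\not\equiv0$.

Fix a prime $p$ dividing no $n$ with $\alpha_n\ne0$. Then (8.1) gives
$$\int_0^T|\zeta(\tfrac12+it)|^4B^+(t)p^{it}dt\sim\frac{\nu(p)}{\pi^2}\Big(\sum\beta(a,b)\nu(ab)\Big)T\log^4T,\tag{8.2}$$
with a positive constant on the right.

Now take $\theta=1/K-\frac i2\log p$. Our differential equations are regular at the limit point $-\frac i2\log p$. Hence $DR$, $DM$, and the terms with $t\le1$ or $|\kappa|\le1$ remain bounded. By (2.4), (1.4) and (8.2),
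$$|DI(\theta)|=4|\sin\theta|^2\,\Big|\int_1^\infty|\zeta(\tfrac12+it)|^4B^+(t)p^{it}\,t\,e^{-2t/K}dt\Big|+O(K\log^4K)\gg K^2\log^4K.$$

On the other hand, (1.6) shows that $|v|\asymp1$ and $\Re v\asymp1/K$. So (3.4), (1.2) and Lemma 4 give
$$DI(\theta)\ll K^2+\sum_{\kappa\ge1}|C(\kappa)|\kappa^2e^{-c_0\kappa/K}.$$
The terms with $\kappa>K^{1+\varepsilon}$ are negligible. Therefore, for large $K$,
$$\sum_{1\le\kappa\le K^{1+\varepsilon}}|C(\kappa)|\kappa^2\gg K^2\log^4K.$$
By Lemma 6 each term is $\ll K^{3/2+O(\varepsilon)}$, so at least $K^{1/2-O(\varepsilon)}$ of them are non-zero.

If $\Re(A(0)\overline{A(1)})\ne0$, we argue in the same way from (6.3), whose terms are $O(K^\varepsilon)$. In view of Lemma 2, we have proved

**Theorem 1.** *Let $A\not\equiv0$ be any Dirichlet polynomial with complex coefficients. Then $Z_2(s;A)$ has infinitely many simple poles on $\Re s=\frac12$. For all large $K$, the number $N(K;A)$ of those with $1\le\Im s\le K$ satisfies*
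$$N(K;A)\gg K^{1/2-\varepsilon}.$$
*If $\Re\big(A(0)\overline{A(1)}\big)\ne0$, in particular if all $\alpha_n\ge0$, then $N(K;A)\gg K^{1-\varepsilon}$.*

&nbsp;

**9.** We now keep $\kappa$ bounded and let the level grow. Fix $0<k_1<k_2$, and let $p$ be a large prime. By (2.4), (2.5) and (6.1),
$$I_{p,1}(\theta)=\tfrac16\sqrt p\,\log^3p\,\big\{\sin\theta+O(1/\log p)\big\},\tag{9.1}$$
locally uniformly on $(0,\pi)$.

For $\chi$ symmetric about $\frac\pi2$, put $\tilde\chi(\kappa)=\int_0^\pi\chi\,\psi_\kappa\sin^{-2}\theta\,d\theta$. Under $\sinh x=\cot\theta$ this is the Jacobi transform of order $(-\frac12,0)$. We quote two facts about it from [15, Section 2].

* Every Fourier transform of an even function in $C_c^\infty(\mathbb R)$ equals $\tilde\chi$ for some symmetric $\chi\in C_c^\infty(0,\pi)$.
* Parseval's formula holds on the symmetric part of $L^2(\sin^{-2}\theta\,d\theta)$, with a measure $\pi_0(\kappa)d\kappa$ on $(0,\infty)$. The density $\pi_0$ is continuous, positive and of polynomial growth.

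Let $h_0\ne0$ be the Fourier transform of a real even function in $C_c^\infty(\mathbb R)$. With $k_0=\frac12(k_1+k_2)$, choose $\chi$ so that
$$\tilde\chi(\kappa)=(\kappa^2-k_1^2)(k_2^2-\kappa^2)\big\{h_0(X(\kappa-k_0))+h_0(X(\kappa+k_0))\big\}^2.$$
This is non-positive at every spectral parameter outside $(k_1,k_2)$, exceptional ones included. By (1.5), the transform of $\sin\theta$ is $\pi^{-1/2}g(\kappa)$. We can therefore fix $X$ so large that
$$J=\int_0^\pi\sin\theta\;D^5\chi\,\frac{d\theta}{\sin^2\theta}=\pi^{-1/2}\int_0^\infty\lambda^5\tilde\chi(\kappa)g(\kappa)\pi_0(\kappa)\,d\kappa>0.$$
Integrating (3.4) against $D^5\chi\cdot\sin^{-2}\theta$ removes $M$. So (9.1) gives
$$\int\lambda^5\tilde\chi\,d\mu_{p,1}\sim\tfrac16J\sqrt p\,\log^3p.$$

The two Eisenstein series of level $p$ are $(p^sE(pz,s)-E(z,s))/(p^{2s}-1)$ and its image under $W_p$. For both, $\ell(E_{\mathfrak c})=\ell(E(\cdot,s))/(p^s+1)$. By Cauchy's inequality and (3.5), the continuous spectrum contributes only $O(p^\varepsilon)$ to the last integral. The atoms are non-negative by Lemma 3, and we conclude:

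**Lemma 7.** *For every sufficiently large prime $p$ there is a $\kappa\in(k_1,k_2)$ with $c_{p,1}(\kappa)>0$.*

Let $A$ be admissible, with $\alpha_n$ non-negative and multiplicative. The Euler product of $\beta(a,b)$ shows that it is non-negative and depends only on $ab$. By Lemma 3, for every prime $p$,
$$c(\kappa)=\sum_q\beta(q,1)\sum_{ab=q,\ (a,b)=1}c_{a,b}(\kappa)\ge2\alpha_p\,p^{-1/2}c_{p,1}(\kappa).\tag{9.2}$$

The measure $\mu$ is finite. Hence (4.1) continues $Z_2(s;A)$ holomorphically to $\Re s>\frac12$, off $(\frac12,\frac34]\cup\{1\}$. At $s=\frac12+i\kappa$ with $\kappa>0$, dominated convergence gives
$$\lim_{x\to0+}x\,Z_2(s+x;A)=2^{1-s}\pi^{3/2}\,\frac{\Gamma(s)\Gamma(i\kappa)}{\Gamma(\frac s2)^6}\,c(\kappa).\tag{9.3}$$
So $Z_2(s;A)$ is unbounded near $\frac12\pm i\kappa$ whenever $c(\kappa)>0$. If $\alpha_p>0$ for infinitely many $p$, then Lemma 7 and (9.2) make these points dense on the line. This proves

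**Theorem 2.** (i) *Given $0<k_1<k_2$, for all sufficiently large primes $p$ the function $Z_2(s;A)$ with $A(s)=1+p^{-s}$ has a pole $\frac12+i\kappa$ with $k_1<\kappa<k_2$.*

(ii) *Let $\alpha_n\ge0$ be multiplicative. Suppose that $\sum\alpha_nn^\delta<\infty$ for some $\delta>0$, and that $\alpha_p>0$ for infinitely many primes. Then $Z_2(s;A)$ is holomorphic in $\Re s>\frac12$ off $(\frac12,\frac34]\cup\{1\}$, and it has no meromorphic continuation across any segment of $\Re s=\frac12$. In particular, this holds for*
$$\int_1^\infty|\zeta(\tfrac12+it)|^4\,|\zeta(\sigma+it)|^{2k}\,t^{-s}dt\qquad(\sigma>\tfrac32,\quad k=1,2,\dots).\tag{9.4}$$

Part (i) answers the density problems at the end of [18], read as questions about the poles. It includes the low-lying ones. The segment in (ii) is removed only because of possible exceptional eigenvalues.

Remark 2. Diaconu, Goldfeld and Hoffstein [5] attach to the $2m$th moment the function
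$$\int_1^\infty\prod_{j=1}^m\zeta(s_j+it)\zeta(s_{m+j}-it)\,t^{-s}dt.$$
For $m\ge3$ it has been expected to possess a natural boundary; see [3] for conditional results in this direction. Its restriction to a suitable complex line is (9.4) with $k=m-2$. It therefore has no meromorphic continuation to $\mathbb C^{2m+1}$ for any $m\ge3$.

&nbsp;

**10.** Let $A$ again be a non-zero polynomial, and define
$$E_2(T;A)=\int_1^{\max(1,T)}|\zeta(\tfrac12+it)|^4|A(\tfrac12+it)|^2dt-\sum_{1/2\le s_0\le1}\operatorname*{Res}_{s=s_0}Z_2(s;A)\frac{T^s}s.$$
The modular group has no cuspidal eigenvalue $\le\frac14$. So $E_2(T;1)$ differs from the usual $E_2(T)$ by at most $O(T^{1/2})$.

Theorem 1 and Landau's oscillation theorem give $E_2(T;A)=\Omega_\pm(T^{1/2})$. To go further we use Dirichlet's approximation theorem, as Littlewood did for the primes. The additional point is that the phase of the residues costs only a factor $K^{1/2}$ at height $K$, while (6.3) supplies $K^{1/2}\log^3K$.

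Assume that the $\alpha_n$ are real and that $A(0)A(1)\ne0$. Put $f(u)=e^{-u/2}E_2(e^u;A)$. Suppose that, for one fixed sign and some $\eta>0$,
$$\pm f(u)\le\eta(\log\log u)^3\quad\text{for all large }u.\tag{10.1}$$
We shall show that $\eta\gg1$. Dependence on $\eta$ is always indicated.

With $s=\frac12+i\kappa$, put
$$\varpi(\kappa)=\frac{s\,\Gamma(\frac s2)^6e^{\pi\kappa/2}}{2^{1-s}\pi^{3/2}\Gamma(s)\Gamma(i\kappa)}=\varpi_0(\kappa)\exp\Big(i\kappa\log\frac\kappa{4e}\Big).$$
Stirling's formula gives $|\varpi_0|\asymp1$ and $\varpi_0^{(j)}\ll\kappa^{-j}$ for $\kappa\ge1$. For $X\ge1$ let
$$f_X(u)=2\Re\sum_{\kappa\ge1}\frac{C(\kappa)}{\varpi(\kappa)}\,e^{i\kappa u-\kappa^2/X^2}.$$
We claim that
$$\frac X{2\sqrt\pi}\int_{-\infty}^\infty f(u+x)e^{-X^2x^2/4}dx=f_X(u)+O(1)\qquad(u\ge X^3).\tag{10.2}$$

The left side equals
$$\frac1{2\pi i}\int_{(2)}Z_2(s;A)\exp\big(u(s-\tfrac12)+(s-\tfrac12)^2/X^2\big)\frac{ds}s$$
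minus the residues of the integrand on $[\frac12,1]$. Insert (4.1), and move the path to $\Re s=\frac18$ separately for $Q$ and for each $\kappa$. The new integrals total $\ll\exp(-\frac38u+O(X^2))\ll1$.

The residues at real points cancel the subtracted ones up to $O(1)$. Each $\kappa>0$ leaves
$$2\Re\big(\varpi(\kappa)^{-1}e^{i\kappa u}\big)\,e^{\pi\kappa/2-\kappa^2/X^2}d\mu(\kappa).$$
The atoms give $f_X(u)+O(1)$. The density gives $O(1)$ on $[1,\infty)$, by Lemma 4. On $(0,1)$ it is smooth, and $\varpi^{-1}$ is a real multiple of $i/\kappa$ plus $O(1)$. That part is thus a multiple of $\int_0^1\sin(\kappa u)\,d\kappa/\kappa$ plus $O(1)$, and is bounded. This proves (10.2).

Now let $u$ be any real number, and put $Y=|u|+X^3$. There are $O(X^4)$ atoms with $\kappa\le X^2$. Dirichlet's theorem gives an integer $1\le n\le(2X)^{O(X^4)}$ such that all the corresponding numbers $nY\kappa/2\pi$ lie within $X^{-2}$ of integers. By Lemma 5, $f_X(u+nY)=f_X(u)+O(1)$. Applying (10.1) and (10.2) at $u+nY$, we get
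$$\pm f_X(u)\le O\big(\eta\log^3(2X+|u|)\big)+O_\eta(1)\qquad(u\in\mathbb R).$$
Termwise integration shows that $\int f_X(u+x)e^{-x^2}dx\ll1$. The one-sided bound therefore implies
$$\int_u^{u+1}|f_X(x)|\,dx\ll\eta\log^3(2X+|u|)+O_\eta(1).\tag{10.3}$$

Let $W$ be smooth and supported in $[1,4]$, and put
$$\Psi(u)=\frac1{2\pi}\int_0^\infty W(\kappa/X)\,\varpi(\kappa)\,e^{\kappa^2/X^2-i\kappa u}d\kappa.$$
The phase has first derivative $\log(\kappa/4)-u$ and second derivative $1/\kappa$. We use the second derivative test when $|u-\log X|\le3$, and two partial integrations otherwise. This gives
$$\Psi(u)\ll\|W\|_{C^2}X^{1/2}(1+|u-\log X|)^{-2}.$$
Fourier inversion and (10.3) then yield
$$\sum_\kappa C(\kappa)W(\kappa/X)=\int_{-\infty}^\infty f_X(u)\Psi(u)\,du\ll\|W\|_{C^2}X^{1/2}\big(\eta\log^32X+O_\eta(1)\big).$$

Take $W(x)=W_0(x)x^{1/2}K_0(xX/K)$, where $W_0$ generates a smooth dyadic partition of unity. Then $\|W\|_{C^2}\ll(K/X)^{1/2}e^{-X/2K}$. Summing over $X=1,2,4,\dots$, and estimating the finitely many terms with $\kappa\le2$ trivially, we find
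$$\sum_{\kappa\ge1}C(\kappa)\kappa^{1/2}K_0(\kappa/K)\ll\eta K\log^3K+O_\eta(K).$$
Comparison with (6.3) as $K\to\infty$ gives $\eta\gg|A(0)A(1)|$. Hence we have

**Theorem 3.** *For every Dirichlet polynomial $A\not\equiv0$ we have $E_2(T;A)=\Omega_\pm(T^{1/2})$. If the coefficients are real and $A(0)A(1)\ne0$, then*
$$E_2(T;A)=\Omega_\pm\big(T^{1/2}(\log\log\log T)^3\big).$$
*In particular, this holds for the error term $E_2(T)$ of the plain fourth moment.*

The argument leaves the following open.

**Problems:**

(1) Does (9.4) with $k=1$ keep its natural boundary down to $\sigma=\frac12$? The restriction $\sigma>\frac32$ comes from the exponent $\frac12$ in (3.5), which Section 9 shows to be sharp. Any progress must therefore go beyond absolute convergence.

(2) Is $N(K;A)\asymp K^2$ for every polynomial $A\not\equiv0$? This would require a corresponding lower bound for the number of distinct eigenvalues.

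(3) Is $E_2(T;A)T^{-1/2}$ unbounded for every polynomial $A\not\equiv0$?
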